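\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\nn}{\nonumber}
\newcommand{\mhh}{m_{hh}}
\newcommand{\chhh}{c_{hhh}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Higgs boson pairs with a heavy top quark: completing the subleading order in SMEFT, and the chromomagnetic operator at NLO QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Current SMEFT predictions for $gg\to hh$ contain only part of the first subleading order of the loop counting, and they treat the chromomagnetic operator at leading order in QCD. We remove both restrictions in the gaugeless heavy top limit. We identify all CP-even dimension-six operators that contribute at the subleading order and calculate their amplitudes, including finite terms. Three Higgs--quark current operators enter with weights comparable to those of the four-top operators. We also derive the NLO QCD corrections to the chromomagnetic contribution, for the $\mhh$ distribution and for the coupling of gluons to any number of Higgs bosons.
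\end{abstract}

\section{Motivation}

Higgs boson pair production in gluon fusion gives the most direct access to the Higgs potential at the LHC. If new particles are too heavy to be produced, their effects can be described by Standard Model Effective Field Theory (SMEFT). A bound on the trilinear coupling is then only as reliable as the set of operators fitted with it. For a loop-induced process, this set depends on how loop factors are counted.

The NLO QCD corrections in the Standard Model (SM) were first obtained in the heavy top limit (HTL)~\cite{DDS} and later with full $m_t$ dependence~\cite{SMNLO}. Both calculations have been extended to the leading anomalous couplings~\cite{GMSS,EFTNLO}. Heinrich, Lang and Scyboz~\cite{HLS} showed that the chromomagnetic and four-top operators enter together at the next order of the loop counting. They also studied the effect of the former on the $\mhh$ distribution, for which the one-loop amplitude is needed (see also~\cite{MVZ}). The four-top amplitudes followed in Ref.~\cite{HL} and renormalisation group effects in Ref.~\cite{HLRG}. The recent predictions of Ref.~\cite{Baer} are built on this set-up.

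Two gaps remain. First, as Ref.~\cite{HL} points out, these operators do not exhaust the subleading order, because loops with electroweak particles have been left out. The associated two-loop running of the Higgs--gluon coupling is known~\cite{gamma5,DEG,BFT}. To our knowledge, however, the $gg\to hh$ amplitudes have been calculated only without dimension-six operators; for large $m_t$ see~\cite{MSS,DSSZ}. Second, the chromomagnetic operator has been treated at NLO QCD in $gg\to h$~\cite{DDMV} and in $gg\to Zh$~\cite{Zh}, but not in $gg\to hh$.

In the following we close both gaps in the gaugeless HTL. We use the low-energy theorem~\cite{LET}, which reduces the problem to vacuum diagrams in a constant background. The main results are eq.~\eqref{eq:main} with Table~\ref{tab:main}, and eq.~\eqref{eq:dist}.

\section{Effective descriptions above and below the top quark mass}

\subsection{SMEFT}

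We set the electroweak gauge couplings and all Yukawa couplings except $y_t$ to zero, assume CP conservation, and work to first order in $1/\Lambda^2$. Section~\ref{sec:counting} shows that the relevant part of the Warsaw basis~\cite{Warsaw} is
\begin{align}
\Lambda^2\Delta{\cal L}={}&C_{H\Box}(\phi^\dagger\phi)\Box(\phi^\dagger\phi)+C_{HD}|\phi^\dagger D_\mu\phi|^2+C_H(\phi^\dagger\phi)^3+C_{HG}\,\phi^\dagger\phi\,G^a_{\mu\nu}G^{a,\mu\nu}\nn\\
&+\big(C_{tH}\,\phi^\dagger\phi\,\bar Q\tilde\phi t_R+C_{tG}\,\bar Q\sigma^{\mu\nu}T^aG^a_{\mu\nu}\tilde\phi t_R+{\rm h.c.}\big)\nn\\
&+C^{(1)}_{Qt}\,\bar Q\gamma^\mu Q\,\bar t_R\gamma_\mu t_R+C^{(8)}_{Qt}\,\bar Q\gamma^\mu T^aQ\,\bar t_R\gamma_\mu T^at_R\nn\\
&+\phi^\dagger i\overleftrightarrow D_\mu\phi\,\big(C^{(1)}_{HQ}\bar Q\gamma^\mu Q+C_{Ht}\bar t_R\gamma^\mu t_R\big)+C^{(3)}_{HQ}\,\phi^\dagger i\overleftrightarrow D^I_\mu\phi\,\bar Q\gamma^\mu\tau^IQ\;.
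\label{eq:L}
\end{align}
The last line is absent from Refs.~\cite{HLS,HL,Baer}. We use $D_\mu=\partial_\mu-ig_sT^aG^a_\mu$, $d=4-2\eps$ and an anticommuting $\gamma_5$. All couplings, including $y_t$, are $\overline{\rm MS}$ parameters at the scale $\mu$, and $a=\alpha_s/4\pi$.

We write $\phi=U\,(0,\rho/\sqrt2)^T$ with $U\in SU(2)$, and set $\hat C=C\rho^2/\Lambda^2$. The Wilson coefficients will appear in the combinations
\begin{align}
\delta_k&=\hat C_{H\Box}-\tfrac14\hat C_{HD}\,,&
\delta_y&=\hat C_{tH}/y_t\,,&
\delta_g&=12\pi\hat C_{HG}/\alpha_s\,,\nn\\
\delta_\pm&=\hat C^{(3)}_{HQ}\,,&
\delta_S&=\hat C^{(1)}_{Qt}+C_F\hat C^{(8)}_{Qt}\,,&
\delta_T&=\hat C^{(1)}_{Qt}+(C_F-\tfrac12C_A)\hat C^{(8)}_{Qt}\,,\nn\\
\kappa&=2y_t\hat C_{tG}/g_s\,,&
\delta_H&=2v^4C_H/(m_h^2\Lambda^2)\,,&
\delta_0&=\hat C^{(3)}_{HQ}-\hat C^{(1)}_{HQ}+\hat C_{Ht}-\tfrac14\hat C_{HD}\,.
\end{align}
Here $v$ is the decay constant of the charged Goldstone bosons. It equals $(\sqrt2G_F)^{-1/2}$ unless operators with leptons modify muon decay. We also define
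\begin{align}
m(\rho)=\frac{y_t\rho}{\sqrt2}\Big(1-\frac{\delta_y}{2}\Big)\,,\qquad X=\frac{m^2}{16\pi^2\rho^2}\,,\qquad \ell=\ln\frac{\mu^2}{m^2}\;.
\end{align}

After the rotation $Q\to UQ$, and with $iU^\dagger\partial_\mu U=w^I_\mu\tau^I/2$, the Lagrangian contains
\begin{align}
{\cal L}\supset{}&\tfrac12(1-2\delta_k)(\partial\rho)^2+\tfrac18\rho^2\big[w^I\!\cdot w^I+\tfrac12\hat C_{HD}\,w^3\!\cdot w^3\big]-m(\rho)\,\bar tt\nn\\
&+\tfrac12(1+\delta_\pm)\,\bar Q\slashed w^I\tau^IQ-\tfrac12\hat C^{(1)}_{HQ}\bar Q\slashed w^3Q-\tfrac12\hat C_{Ht}\bar t_R\slashed w^3t_R\;.
\label{eq:nonlin}
\end{align}
For constant $\rho$, integration by parts turns the derivative couplings into Yukawa couplings, up to contact terms with two Goldstone fields. For canonical fields, the squared couplings of the Higgs boson and of the neutral and charged Goldstone bosons, divided by $16\pi^2$, are
\begin{align}
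x_h=X(1+2\delta_k-2\delta_y)\,,\qquad x_0=X(1+2\delta_0)\,,\qquad x_\pm=X(1+2\delta_\pm)\;.
\label{eq:x}
\end{align}

\subsection{HEFT without the top quark}

Integrating out the top quark leaves a non-linear theory with five flavours,
\begin{align}
{\cal L}_{\rm eff}\supset\tfrac12Z(\rho)(\partial\rho)^2-V(\rho)+\frac{\alpha_s}{12\pi}\big[\Phi(\rho)-\Phi(\rho_0)\big]G^a_{\mu\nu}G^{a,\mu\nu}\;,
\label{eq:Leff}
\end{align}
where $\rho_0$ is the minimum of $V$. The canonical Higgs field obeys $dh=\sqrt Z\,d\rho$. We define the effective couplings at $h=0$ by
\begin{align}
c_n=v^n\frac{d^n\Phi}{dh^n}\,,\qquad \chhh=\frac{v}{3m_h^2}\frac{d^3V}{dh^3}\;.
\end{align}
The tree amplitude for $gg\to hh$ is then proportional to
\begin{align}
F=c_2+C_\triangle\,c_1\chhh\,,\qquad C_\triangle=\frac{3m_h^2}{\mhh^2-m_h^2}\;.
\label{eq:F}
\end{align}
In the SM at lowest order, $c_1=-c_2=\chhh=1$.

\section{Operator counting}
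\label{sec:counting}

As in Ref.~\cite{HLS}, we assume a weakly coupled, renormalisable theory above $\Lambda$, so that operators with field strengths carry a loop factor~\cite{counting}. The leading amplitude is of order $g_s^2/(16\pi^2\Lambda^2)$, and the subleading one has a further factor $1/16\pi^2$. It consists of tree-generated operators at two loops and loop-generated operators at one loop.

We take $m_t\to\infty$ at fixed $v$, $m_h$, $\mhh$ and $\delta_i$. At the subleading order we keep every term that grows like a power of $m_t$, together with the leading power of the term linear in $\kappa$. This is what we mean by the complete subleading order in the HTL.

Consider a vertex of the five-flavour theory with $N_p$ derivatives and $N_\psi$ fermions, where a field strength counts as two derivatives. If it is generated at $L$ loops without internal gluons, dimensional analysis of eq.~\eqref{eq:nonlin} and of the four-quark terms shows that it scales as
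\begin{align}
m_t^{\,2L+2-N_p-N_\psi/2}
\end{align}
up to logarithms. The vertex $\delta_g$ counts as $L=1$. Hence tree-level vertices do not grow, and neither do one-loop vertices with two field strengths.

It follows that loops of light fields can be dropped. A growing diagram with such a loop needs a growing one-loop vertex, so its gluons must attach to a loop of massless quarks. After a rescaling of the quark fields, this loop couples to scalars only through currents that involve Goldstone bosons. The rest of the diagram is a tree whose external legs are Higgs bosons. By CP and charge conservation such a tree contains no Goldstone line, so the diagram vanishes.

We therefore need $\Phi$ at two loops and $Z$, $V$ and $v$ at one loop. There is one further term: $V$ grows like $m_t^4$, so it must be multiplied by the $1/m_t^2$ correction to the one-loop $ggh$ form factor.

The matching is given by diagrams expanded in all light scales, which vanish unless they contain a top quark. At two loops there are two topologies. One is a quark loop with one boson propagator across it. The other consists of two top loops joined at a four-quark vertex. Boson tadpoles are scaleless, which also removes the contact terms mentioned above eq.~\eqref{eq:x}. This leaves the operators of eq.~\eqref{eq:L}, for the following reasons.
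\begin{itemize}
\item Operators with electroweak field strengths need an electroweak gauge coupling.
\item Operators with light fermions other than the $b_L$ in $Q$ give scaleless loops or need a light Yukawa coupling.
\item Four-top operators with equal chiralities vanish, because the top propagator at coincident points, eq.~\eqref{eq:coincident}, is even in Dirac matrices.
\item The triple-gluon operator is loop-generated and first appears in two-loop diagrams~\cite{Haisch}, so it belongs to the next order.
\end{itemize}

\section{Two-loop matching}

For constant $\rho$ we write the Euclidean effective action density as $\frac14(1-2\hat C_{HG}+aT_F\Pi)\,G^a_{\mu\nu}G^a_{\mu\nu}$. The bracket is the ratio of the six-flavour coupling to the $\rho$-dependent five-flavour coupling. Comparison with eq.~\eqref{eq:Leff} gives
\begin{align}
\Phi=\tfrac12\delta_g-\tfrac38\Pi\;,
\label{eq:PhiPi}
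\end{align}
with the six-flavour $\alpha_s$ in $\delta_g$ and the five-flavour one in eq.~\eqref{eq:Leff}. The renormalisation of $\alpha_sG^2$ starts at relative order $a^2$ and is not needed.

\subsection{Vacuum integrals}

We use proper-time propagators~\cite{Schwinger} in a constant field along one colour direction. On a state of charge $q$ we have $[D_\mu,D_\nu]=qf_{\mu\nu}$. For points separated by $z$, the kernel of $e^{sD^2}$ is a phase times
\begin{align}
\frac{e^{-zMz/2}}{(4\pi s)^{d/2}}\,{\det}^{1/2}\frac{qsf}{\sinh qsf}\,,\qquad
M=\frac{qf}{1-e^{-2qsf}}=\frac1{2s}+\frac{qf}{2}+\frac{q^2sf^2}{6}+\dots
\end{align}
A covariant derivative acting from the left inserts $-Mz$, and one acting from the right inserts $-M^Tz$.

Take quark lines $1,2$ and a boson line $3$, all with the same orientation, so that $\sum q_i=0$ and the phases cancel. Let ${\cal U}=s_1s_2+s_2s_3+s_3s_1$ and $M_\Sigma=\sum M_i$. The Gaussian integral over $z$ gives $(4\pi)^{-d}{\cal U}^{-d/2}(1+n\tr f^2)$, with
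\begin{align}
n=-\frac1{12}\sum_iq_i^2s_i^2-\frac{s_1s_2s_3}{6\,{\cal U}}\sum_iq_i^2s_i\;.
\end{align}
Two derivatives at opposite vertices, acting on lines $i$ and $j$, become $-P_{ij}$, where
\begin{align}
P_{ij}=\delta_{ij}M_i-M_iM_j/M_\Sigma\;.
\end{align}

We change variables to $s_1=\sigma u$, $s_2=\sigma(1-u)$ and $r=s_1s_2/{\cal U}$, and abbreviate $\xi=u(1-u)$, $\bar r=1-r$ and $p=r/2\xi$. Then $s_3=\sigma\xi\bar r/r$, and all integrals factorise:
\begin{align}
\int d^3s\,\frac{e^{-m^2\sigma}}{{\cal U}^{d/2}}\,\sigma\,\xi^kr^j
&=\frac{\Gamma(2\eps)}{m^{4\eps}}\int_0^1du\,\xi^{\eps-1+k}\int_0^1dr\,r^{j-\eps}
=\frac{\Gamma(\eps)^2}{m^{4\eps}}\,\frac{2b_k}{d+2j-2}\;,\label{eq:master}\\
b_{-1}=\frac{4(d-3)}{d-2}\,,\quad b_0&=1\,,\quad b_1=\frac{d-4}{4(d-5)}\,,\quad b_2=\frac{(d-4)(d-6)}{16(d-5)(d-7)}\;.\nn
\end{align}
Below, integrands are written at $\sigma=1$, and results are quoted without the factor $\Gamma(\eps)^2m^{-4\eps}$.

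\subsection{Gluon exchange with the chromomagnetic operator}

The chromomagnetic operator adds $c\,\Sigma$ to the Euclidean Dirac operator. Here $\Sigma=\frac12\gamma_{\mu\nu}[D_\mu,D_\nu]=\slashed D^2-D^2$ with $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, and $c=-\kappa/2m$. To first order it changes $\Tr\ln(\slashed D+m)$ by $cm\Tr[\Sigma(m^2-\slashed D^2)^{-1}]$, since traces of an odd number of Dirac matrices vanish. For an arbitrary gluon field, the top loop is therefore
\begin{align}
\Gamma_1=-\tfrac12\Tr\ln\big(m^2-D^2-\lambda\Sigma\big)\,,\qquad\lambda=1+\kappa\;.
\label{eq:second}
\end{align}
This is a second-order fermion~\cite{secondorder} with a modified gyromagnetic ratio.

A gluon fluctuation $a_\mu$, defined by $D_\mu\to D_\mu+a_\mu$, couples through $H_1=-\{D_\mu,a_\mu\}-\lambda\gamma_{\mu\nu}[D_\mu,a_\nu]$. The vertex quadratic in $a_\mu$ gives a scaleless tadpole. The two-loop term is thus $\frac14\Tr(GH_1GH_1)$ with the two gluons contracted, where $G$ is the inverse of the operator in eq.~\eqref{eq:second}.

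Let $S=\frac12\gamma_{\mu\nu}f_{\mu\nu}$, $\alpha=-q_1s_1$ and $\beta=q_2s_2$. The quark lines carry the spin factors $e^{\lambda\alpha S}$ and $e^{\lambda\beta S}$. In background Feynman gauge the gluon line carries $E=e^{2q_3s_3f}$. Up to ${\cal O}(f^2)$, the diagram is $g_s^2$ times the proper-time integral of
\begin{align}
W={}&\langle e^{\lambda(\alpha+\beta)S}\rangle\tr(P_{--}E^T)+2\lambda^2(\alpha+\beta)\tr(fP_{3-}E^T)\nn\\
&-\lambda^2E_{\mu\nu}(P_{33})_{\rho\sigma}\langle e^{\lambda\alpha S}\gamma_{\rho\mu}e^{\lambda\beta S}\gamma_{\sigma\nu}\rangle\;.
\label{eq:W}
\end{align}
The index ``$-$'' means line 2 minus line 1, and $\langle\cdots\rangle$ is a quarter of the Dirac trace. The traces follow from
\begin{align}
\langle S^2\rangle&=\tfrac12\tr f^2\,,&\gamma_{\sigma\mu}\gamma_{\rho\mu}&=-(d-1)\delta_{\sigma\rho}-(d-2)\gamma_{\sigma\rho}\,,\nn\\
\langle S\gamma_{\rho\mu}\rangle&=f_{\mu\rho}\,,&\gamma_{\rho\mu}S\gamma_{\rho\mu}&=[d-(d-4)^2]\,S\;.
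\end{align}

The integrated ${\cal O}(f^2)$ term is quadratic in the charges and symmetric under $1\leftrightarrow2$. It therefore has the form $-q_1q_2A+q_3^2B$. The colour sum replaces $-q_1q_2$ by $C_F-C_A/2$ and $q_3^2$ by $C_A$, with a common factor $g_s^2T_F$. We obtain $A$ from $q_i=(-1,1,0)$ and $B$ from $q_i=(0,-1,1)$.

In both cases $P_{--}=p+2\bar r$ at $f=0$. For $A$, one has $P_{33}=p+r^2f^2/6$, and the linear term of $P_{3-}$ is $-rf$. For $B$,
\begin{align}
P_{33}=p+(\tfrac12-r)f+\tfrac16\big[s_3(1-5r)+r^2(s_2+s_3)\big]f^2\;,
\end{align}
and the linear term of $P_{3-}E^T$ is $\frac12[r+(s_1-s_2)\bar r]f$. After symmetrising under $u\leftrightarrow1-u$,
\begin{align}
n_A=-\tfrac1{12}+\tfrac16\xi r\,,\qquad n_B=\tfrac12n_A-\tfrac1{12}s_3^2(1+2r)\;.
\end{align}
The non-vanishing coefficients $W^{(j)}$ of $\lambda^j\tr f^2$ in $(1+n\tr f^2)W$ are
\begin{align}
W_A^{(0)}={}&d(p+2\bar r)n_A+\tfrac16-2\xi\bar r+\tfrac16(1-4\xi)\bar r(2+\bar r)\,,\nn\\
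W_A^{(2)}={}&\tfrac14d(p+2\bar r)-2r+(d-1)\big(d\,p\,n_A+\tfrac16r^2\big)\,,\nn\\
W_A^{(4)}={}&\tfrac14d(d-1)p-2(d-2)r\,,\nn\\
W_B^{(0)}={}&(p+2\bar r)(d\,n_B+2s_3^2)+\tfrac1{12}-\tfrac12\xi\bar r+s_3+\tfrac1{12}(1-4\xi)\bar r\big[2+\bar r(1+2s_3)\big]\,,\nn\\
W_B^{(2)}={}&\tfrac18d(1-2\xi)(p+2\bar r)-\tfrac12r+\tfrac12(1-4\xi)\bar r-s_3(1-2r)\nn\\
&+(d-1)\big[d\,p\,n_B+\tfrac1{12}r^2+\tfrac16s_3(7-11r+r^2)\big]\,,\nn\\
W_B^{(3)}={}&(d-2)(\tfrac34-r)\,,\qquad W_B^{(4)}=\tfrac18d(d-1)(1-2\xi)p\;.
\end{align}
Applying eq.~\eqref{eq:master} and dropping ${\cal O}(\eps^3)$, we find $A^{(0)}=-\frac12\eps+\frac23\eps^2$, $B^{(0)}=-\frac5{12}\eps+\frac{25}{36}\eps^2$ and
\begin{align}
A^{(2)}&=\frac{9-d}6+\frac4{3(d-2)}-\frac4d&&=\tfrac12+\tfrac12\eps+\tfrac5{12}\eps^2\,,\nn\\
A^{(4)}&=d-6-\frac1{d-2}+\frac8d&&=-\tfrac12-\tfrac32\eps\,,\nn\\
B^{(2)}&=\frac{6-d}{12}+\frac2{3(d-2)}-\frac{14}{5d}+\frac3{10(d-5)}&&=-\tfrac12+\tfrac34\eps-\tfrac{25}{24}\eps^2\,,\nn\\
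B^{(3)}&=\frac4d-\frac12&&=\tfrac12+\tfrac12\eps+\tfrac14\eps^2\,,\nn\\
B^{(4)}&=\frac{(d-1)(d-4)}{4(d-2)}&&=-\tfrac34\eps-\tfrac14\eps^2\;.
\end{align}
The combination $J=(C_F-C_A/2)A+C_AB$, expanded to first order in $\kappa$, is
\begin{align}
J={}&C_F\big(-\tfrac32\eps+\tfrac{13}{12}\eps^2\big)+C_A\big(\tfrac56\eps-\tfrac89\eps^2\big)\nn\\
&+\kappa\Big[C_F\big(-1-5\eps+\tfrac56\eps^2\big)+C_A\big(1+\tfrac52\eps-\tfrac{11}4\eps^2\big)\Big]\;.
\end{align}

\subsection{Scalar exchange and four-top operators}

Scalar exchange has the charges of case $A$. With the quark propagator $(m-\slashed D)G$ at $\lambda=1$, the trace splits into an $m^2$ term $I_1$ and a derivative term $I_2$. Pseudoscalar exchange reverses the sign of $I_1$.

In $I_1$, the extra factor $m^2\sigma$ integrates to $4-d$. In $I_2$, both derivatives can be placed at the same vertex. They give $M_2M_1^T/M_\Sigma=\frac12\bar r[1+f+\frac13(1+\xi r)f^2]$, contracted with $\langle e^S\gamma_\nu\gamma_\mu\rangle$. The two integrands are
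\begin{align}
W_1=\tfrac23(4-d)(1+\xi r)\,,\qquad W_2=-\tfrac13\bar r\big[d-4+(d+2)\xi r\big]\;.
\end{align}
Charged exchange involves only $W_2$, with one massless quark; we call the result $I_3$. The $u$ integral in eq.~\eqref{eq:master} then acquires a factor $u^{-2\eps}$. It vanishes for $k=0$ and equals $\Gamma(1-\eps)\Gamma(1+\eps)$ for $k=1$. Altogether,
\begin{align}
I_1=\tfrac43\eps+\tfrac53\eps^2\,,\qquad I_2=\tfrac16\eps+\tfrac34\eps^2\,,\qquad I_3=-\tfrac16\eps-\tfrac1{12}\eps^2\;.
\end{align}

The four-top diagram involves the propagator at coincident points,
\begin{align}
{\cal S}_0=\frac{m^{1-2\eps}}{(4\pi)^{d/2}}\Big[m^2\Gamma(\eps-1)+q\,\Gamma(\eps)S+\frac{q^2}{m^2}\Gamma(1+\eps)\Big(\frac{S^2}2-\frac{\tr f^2}{12}\Big)\Big]\;.
\label{eq:coincident}
\end{align}
Only the single trace $(C_{Qt}/2\Lambda^2)\tr(\gamma_\mu{\cal S}_0\gamma_\mu{\cal S}_0)$ survives, and $\gamma_\mu S\gamma_\mu=(d-4)S$. The colour factor is that of $\delta_S$ if both field strengths come from the same loop, and that of $\delta_T$ otherwise.

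With ${\cal N}=\Gamma(\eps)e^{\eps(\gamma_E+\ell)}$, the sum of all diagrams in terms of bare parameters is
\begin{align}
\Pi_{\rm bare}=\big(\tfrac43+4\kappa\big){\cal N}+{\cal N}^2\Big\{&4aJ+2x_h(I_2+I_1)+2x_0(I_2-I_1)+4x_\pm I_3\nn\\
&-8\eps X\Big[\delta_T+\frac{d\,\delta_S}{3(1-\eps)}\Big]\Big\}\;.
\label{eq:bare}
\end{align}

\subsection{Renormalisation}

The one-loop term of eq.~\eqref{eq:bare} requires two counterterms:
\begin{align}
\frac{m_{\rm bare}}m&=1+\frac1\eps\Big[\frac{3x_h-x_0+x_\pm}2-4X\delta_S-3C_Fa(1+\kappa)\Big]\,,\nn\\
\frac{\kappa_{\rm bare}}\kappa&=1+\frac{2(C_F-C_A)a}\eps\;.
\end{align}
The $x_i$ terms are the usual self-energy poles for the couplings of eq.~\eqref{eq:x}. The $\delta_S$ term follows from eq.~\eqref{eq:coincident}, and the QCD terms from the one-loop anomalous dimensions~\cite{RGE}. All terms $\ell/\eps$ then cancel. The remaining poles are
\begin{align}
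\Pi_{\rm pole}={}&\frac1\eps\Big[\frac43+a\Big(2C_F+\frac{10}3C_A\Big)-x_h-x_0-2x_\pm-8X\delta_T\Big]\nn\\
&+4\kappa\Big[\frac1\eps+\frac{(C_F-C_A)a}{\eps^2}+\frac{(6C_F+5C_A)a}{2\eps}\Big]\;.
\label{eq:poles}
\end{align}
They are linear in $\rho^2$ and are absorbed by $g_s$ and $C_{HG}$. The finite part is
\begin{align}
\Pi={}&\tfrac43\ell+a\big[(\tfrac{20}3C_A-4C_F)\ell+\tfrac{13}3C_F-\tfrac{32}9C_A\big]+4\kappa\,{\cal P}(\ell)\nn\\
&+x_h\big(2\ell+\tfrac{29}6\big)-x_0\big(\tfrac{10}3\ell+\tfrac{11}6\big)-x_\pm\big(\tfrac83\ell+\tfrac13\big)-X\big[\tfrac{16}3(2\ell+1)\delta_S+16\ell\,\delta_T\big]\,,\label{eq:Pi}\\
{\cal P}(\ell)={}&\ell+a\big[(C_A-C_F)\ell^2+(5C_A-2C_F)\ell+\tfrac56C_F-\tfrac{11}4C_A\big]\;.\nn
\end{align}

The other three quantities are the standard one-loop top quark contributions, with the vertices of eq.~\eqref{eq:nonlin}:
\begin{align}
Z&=(1-2\delta_k)\big[1+6x_h(\ell-\tfrac23)\big]\,,\qquad v^2=\rho^2\big[1+6x_\pm(\ell+\tfrac12)\big]\Big|_{\rho=\rho_0}\,,\nn\\
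V&=V_2\,\rho^2+V_4\,\rho^4-\frac{C_H\rho^6}{8\Lambda^2}+\frac{3m^4}{16\pi^2}\big(\ell+\tfrac32\big)\;.
\label{eq:ZV}
\end{align}
Their poles are polynomial in $\rho$. Returning to the Warsaw basis requires only a redefinition $\rho\to\rho(1+z_1+z_2\rho^2)$, in which $z_1$ and $z_2$ are pure poles. Minimal subtraction of these functions therefore agrees with the $\overline{\rm MS}$ scheme in that basis.

\section{Results}

\subsection{Effective couplings}

Let a prime denote $\rho\,d/d\rho$. Then $\ell'=-2(1-\delta_y)$ and $X'=-2\delta_yX$, while $\hat C'=2\hat C$ for every Wilson coefficient. We define $R=v/(\rho_0\sqrt Z)$ and $\eta=-Z'/2Z$. Eq.~\eqref{eq:ZV} gives
\begin{align}
\ln R&=\delta_k+X\big[\tfrac72+(6\ell+3)\delta_\pm-(6\ell-4)(\delta_k-\delta_y)\big]\,,\nn\\
\eta&=2\delta_k+X\big[6+(6\ell-10)(3\delta_y-2\delta_k)\big]\;.
\end{align}
Using $V'(\rho_0)=0$ and $R^2V''=m_h^2v^2$, the chain rule yields
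\begin{align}
c_1=R\,\Phi'\,,\qquad c_2=R^2\big[\Phi''+(\eta-1)\Phi'\big]\,,\qquad\chhh=R(1+\eta)+\frac{R^3\,\Omega}{3m_h^2v^2}\;.
\label{eq:chain}
\end{align}
The combination $\Omega=V'''-6V''+8V'$ does not depend on $V_2$ or $V_4$:
\begin{align}
\Omega=-\frac{6C_H\rho_0^6}{\Lambda^2}-48Xm^2\rho_0^2\big[1+(6\ell-3)\delta_y\big]\;.
\end{align}

We now insert eqs.~\eqref{eq:PhiPi} and \eqref{eq:Pi}, and eliminate $\rho_0$ through $\hat C(\rho_0)=\hat C(v)[1-X(6\ell+3)]$. From here on all quantities are evaluated at $\rho=v$, with $m_t=m(v)$ and $x_t=m_t^2/(16\pi^2v^2)$. For $SU(3)$ we obtain
\begin{align}
c_1&=(1+\delta_k-\delta_y)(1+11a)+\delta_g-3\kappa\Big[\ell-1+a\Big(\frac53\ell^2+9\ell-\frac{701}{36}\Big)\Big]+x_tY_1\,,\nn\\
c_2&=-(1+\delta_y)(1+11a)+\delta_g-3\kappa\Big[\ell-3+a\Big(\frac53\ell^2+\frac73\ell-\frac{1349}{36}\Big)\Big]+x_tY_2\,,\nn\\
\chhh&=1+3\delta_k-\delta_H+x_tY_{hhh}\;.
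\label{eq:main}
\end{align}
The $Y_i$ are listed in Table~\ref{tab:main}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
&$Y_1$&$Y_2$&$Y_{hhh}$\\
\hline
$1$&$\frac12$&$2$&$\frac{19}2-16\,m_t^2/m_h^2$\\
$\delta_k$&$-15\ell-\frac{11}4$&$-3\ell+\frac{103}4$&$-36\ell+\frac{63}2-48\,m_t^2/m_h^2$\\
$\delta_y$&$12\ell+\frac{19}4$&$12\ell-\frac{67}4$&$24\ell-34-48(2\ell-1)\,m_t^2/m_h^2$\\
$\delta_g$&$-6\ell+\frac12$&$-6\ell+10$&$0$\\
$\delta_H$&$0$&$0$&$18\ell-\frac32$\\
$\delta_0$&$5\ell-\frac94$&$5\ell-\frac{49}4$&$0$\\
$\delta_\pm$&$10\ell-\frac12$&$-8\ell-\frac{35}2$&$6\ell+3$\\
$\delta_S$&$8\ell-4$&$8\ell-20$&$0$\\
$\delta_T$&$12\ell-12$&$12\ell-36$&$0$\\
\hline
\end{tabular}
\caption{The subleading order. Each $Y_i$ is the sum of its column, with the entries weighted by the first column. The rows $\delta_k$ to $\delta_\pm$ are not contained in Refs.~\cite{HLS,HL,Baer}.}
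\label{tab:main}
\end{table}

The amplitude is eq.~\eqref{eq:F}, expanded to this order, plus the term announced in Section~\ref{sec:counting}. The top loop part of the $ggh$ form factor is $(1+\delta_k-\delta_y)(1+7\mhh^2/120m_t^2+\dots)$. Multiplying its second term by the $m_t^4$ part of $\chhh$ gives
\begin{align}
\Delta F=-\frac{14}5\,\frac{x_t\,\mhh^2}{\mhh^2-m_h^2}\big[1+4\delta_k+(6\ell-4)\delta_y\big]\;.
\end{align}

The chromomagnetic term can be given for any number of Higgs bosons. For this term $R=1$, and $\rho\,d/d\rho$ acts on ${\cal P}$ as $2-2\partial_\ell$. Hence $c_n\supset-\frac32\kappa\prod_{j=0}^{n-1}(2-j-2\partial_\ell){\cal P}$. For $n\ge3$ this is
\begin{align}
c_n\supset6\kappa\,(-1)^{n-1}(n-3)!\,\Big[1+\frac a3\Big(7+10\ell+20\sum_{j=1}^{n-3}\frac1j\Big)\Big]\;.
\end{align}

\subsection{Checks}

For vanishing Wilson coefficients, eq.~\eqref{eq:poles} gives the top quark part of the two-loop $\beta$ function. Eq.~\eqref{eq:Pi} gives the two-loop decoupling relation of $\alpha_s$, including the QCD constant~\cite{CKSdec} and the Yukawa term $X(\frac83-4\ell)$~\cite{CKS}. The QCD constant tests the sum of the same integrals $A^{(j)}$ and $B^{(j)}$ that determine ${\cal P}$. With $\eta$ omitted, eq.~\eqref{eq:chain} gives $c_1=1+x_t/2$ and $c_2=-(1+4x_t)$, as in Ref.~\cite{MSS}. The term with $\eta$ is the part of the $h(\partial h)^2$ vertex that the canonical normalisation moves into $c_2$.

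The rows $\delta_S$ and $\delta_T$ agree with the large-$m_t$ limit of eqs.~(2.16) and (2.18) of Ref.~\cite{HL}. The poles \eqref{eq:poles} imply
\begin{align}
\mu\frac{d\delta_g}{d\mu}=6x_t\big(2\delta_g-\delta_k+3\delta_y-\delta_0-2\delta_\pm-4\delta_T\big)+6\kappa(1+23a)\;,
\end{align}
where the first term is the one-loop self-renormalisation of $C_{HG}$. The other $x_t$ terms coincide with the two-loop result of Ref.~\cite{DEG}, which was obtained in the unbroken phase. The last term reproduces the mixing found in Ref.~\cite{DDMV}.

In our variables, the relevant one-loop equations of Refs.~\cite{RGE} are
\begin{align}
\mu\frac{d\delta_k}{d\mu}&=x_t(24\delta_k-36\delta_\pm)\,,\qquad\mu\frac{d\kappa}{d\mu}=-\frac{20}3a\kappa\,,\nn\\
\mu\frac{d\delta_y}{d\mu}&=x_t(42\delta_y-12\delta_k+4\delta_0-28\delta_\pm+16\delta_S)+16a\kappa\,,\nn\\
\mu\frac{d\delta_H}{d\mu}&=x_t\big(36\delta_H+48\delta_y-96\delta_\pm-192\,\delta_y\,m_t^2/m_h^2\big)\;.
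\end{align}
Together with $\mu\,d\ell/d\mu=2+16a$, they make $c_1$, $c_2$ and $\chhh$ independent of $\mu$ to the order considered. This tests every logarithm in eq.~\eqref{eq:main} and Table~\ref{tab:main}.

The $a\kappa$ term of $c_1$ is not new. It is the HTL of the single-Higgs matching contained in Ref.~\cite{DDMV}, and closely related two-loop self-energies appear in Ref.~\cite{DVV}. We have derived it independently and have not compared its constant with these references.

\subsection{What pair production adds to single production}

Single Higgs production measures $c_1$. The additional gluonic information in $gg\to hh$ is the difference
\begin{align}
c_1-c_2={}&(2+\delta_k)(1+11a)-6\kappa\Big[1+a\Big(9+\frac{10}3\ell\Big)\Big]\nn\\
&+x_t\Big[-\frac32-\frac{19}2\delta_g+\frac{43}2\delta_y-\Big(12\ell+\frac{57}2\Big)\delta_k\nn\\
&\qquad\quad+10\delta_0+(18\ell+17)\delta_\pm+16\delta_S+24\delta_T\Big]\;.
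\label{eq:diff}
\end{align}
At the leading order it contains neither $C_{HG}$ nor $C_{tH}$, so the subleading terms cannot be absorbed into these coefficients. At $\mu=m_t$, the current and four-top operators contribute
\begin{align}
\frac{x_tv^2}{\Lambda^2}\Big[10\,C_{Ht}-10\,C^{(1)}_{HQ}+27\,C^{(3)}_{HQ}+40\,C^{(1)}_{Qt}+\frac{52}3\,C^{(8)}_{Qt}\Big]\;.
\end{align}
The current operators thus have weights similar to those of the four-top operators. Moreover, $C_{H\Box}$ and $C_{HD}$ no longer enter only through $\delta_k$.

\subsection{The $\mhh$ distribution at NLO QCD}

At leading power in $1/m_t$, eq.~\eqref{eq:Leff} also describes the real radiation and the loops of light partons. For this Lagrangian, the NLO corrections equal those for a single scalar of mass $\mhh$, apart from the diagrams with two $ggh$ vertices. The interference of the latter with the Born amplitude amounts to $F\to F+\frac43ac_1^2$~\cite{DDS,GMSS}. To NLO accuracy, therefore,
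\begin{align}
\frac{d\sigma}{d\mhh^2}=\frac{\sqrt{1-4m_h^2/\mhh^2}}{32\pi^2v^2}\;F_{\rm eff}^2\;\sigma_h^{\rm NLO}(\mhh)\,,\qquad F_{\rm eff}=F+\frac43a\,c_1^2\;.
\label{eq:dist}
\end{align}
Here $\sigma_h^{\rm NLO}(M)$ is the known hadronic cross section for a scalar of mass $M$ with the coupling $\alpha_s hG^2/(12\pi v)$.

Let $C_{tG}$ be the only non-zero Wilson coefficient at $\mu=m_t$, and keep only the QCD corrections. Then $\sigma_h^{\rm NLO}$ cancels in the ratio to the SM, and
\begin{align}
\frac{d\sigma}{d\sigma_{\rm SM}}-1=6\kappa\;\frac{C_\triangle+3+a\,(701\,C_\triangle+1445)/36}{(C_\triangle-1)(1+11a)+4a/3}\;.
\label{eq:ratio}
\end{align}
Physical kinematics corresponds to $0<C_\triangle\le1$. In this range the numerator is enhanced by between $13.4\,a$ and $14.9\,a$, which is about $12$--$13\%$ for $\alpha_s=0.108$. This comes in addition to the $K$-factor of $\sigma_h$, which a leading-order treatment of $C_{tG}$ also omits.

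A positive $C_{tG}$ lowers the distribution, and its relative effect grows towards threshold. This is the pattern observed at leading order in Ref.~\cite{HLS}. Very close to threshold the SM amplitude has a zero, and the ratio is not meaningful there.

Ref.~\cite{HLS} suggested that a larger trilinear coupling could compensate this effect. In the HTL the compensation cannot be exact, because $\chhh$ changes only the coefficient of $C_\triangle$. Eq.~\eqref{eq:diff} shows what is required instead. Up to ${\cal O}(x_t)$ terms, the amplitudes for $gg\to h$ and $gg\to hh$ both keep their SM values at NLO QCD if and only if
\begin{align}
\delta_k=6\kappa\Big[1+a\Big(\frac{10}3\ell-2\Big)\Big]\,,\qquad\delta_H=3\delta_k\,,
\end{align}
and $C_{HG}$ is chosen such that $c_1$ is unchanged.

\section{Conclusions}

We have completed the subleading order of the SMEFT loop counting for $gg\to hh$ in the gaugeless heavy top limit. Besides the chromomagnetic and four-top operators, it contains three Higgs--quark current operators and top-Yukawa corrections to all leading operators. We have also promoted the chromomagnetic contribution to NLO QCD. The new terms can be added to the existing predictions once $y_t(\mu)$ is converted to the mass scheme used there.

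Our results are the leading terms of an expansion in $\mhh^2/4m_t^2$ and $m_h^2/m_t^2$. Neither ratio is very small at the LHC, and the expansion fails above the top quark pair threshold. We have not calculated the full $m_t$ dependence of the new terms or the corrections from electroweak gauge couplings, and we have not performed a numerical study. The three-loop four-top contributions and the triple-gluon operator, which are of the same order as the $a\kappa$ terms, also remain to be included.

\end{document}
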